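\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Problem 155 for Hilbert spaces and von Neumann algebras]{The Scottish Book Problem 155\\
for Hilbert spaces and von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 46B03, 46B26, 46L10.}

\keywords{Scottish Book; Hilbert space; von Neumann algebra; local isometry; renorming}


\begin{abstract}
Mazur and Sternbach asked whether a locally isometric bijection between Banach spaces has to be an isometry.
This is known to hold for separable spaces, and to fail for certain nonseparable spaces built for the purpose.
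We show that it fails arbitrarily close to Hilbert space: for every Hilbert space $H$ of density at least continuum and every $\varepsilon>0$, there is a bijection from $H$ onto a $(1+\varepsilon)$-equivalent renorming of $H$ that is isometric on every ball of radius $1$ but not on $H$.
We also show that every infinite-dimensional von Neumann algebra with separable predual, and $\ell_\infty$ in particular, admits such a bijection onto itself in its usual norm.
\end{abstract}

\maketitle
\thispagestyle{empty}

In 1936, Mazur and Sternbach entered the following question in the Scottish Book \cite{S} as Problem 155. We give it in today's language.
\begin{quote}
Suppose that a bijection $U\colon X\to Y$ between real Banach spaces is \emph{locally isometric}, that is, each point of $X$ is the center of a ball within which $U$ preserves distances.
Must $U$ preserve all distances?
\end{quote}
By the Mazur--Ulam theorem \cite{MU}, an affirmative answer would make $U$ affine.

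All Banach spaces below are regarded as real. We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, $|\cdot|$ for the norm of a Hilbert space, and $\cont$ for the cardinality of the continuum.
Two norms are \emph{$(1+\varepsilon)$-equivalent} if each is at most $1+\varepsilon$ times the other.
By a \emph{uniform counterexample} we mean a bijection between Banach spaces that is isometric on every ball of radius $1$ (equivalently, preserves all distances not exceeding $2$) and is not an isometry.

Mazur and Sternbach noted that the answer is affirmative if $U^{-1}$ is continuous, and that this is the case if $Y$ is finite-dimensional or strictly convex; see also Basso \cite{B}.
Mori \cite{M} obtained an affirmative answer for separable $X$.
Recently, Ishiki \cite{I} found the first counterexample.
His two spaces are constructed together with the map, the domain by transfinitely many $\ell_1$-sums with $\R$ and the target by means of Lipschitz-free spaces.
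This leaves two natural hopes. One is that separability in Mori's theorem can be replaced by a condition such as reflexivity or weak compact generation, as so often in nonseparable Banach space theory. The other is that the answer remains affirmative for the classical spaces.

In this note we show that both hopes are false.
Our main result, Theorem \ref{main}, gives a uniform counterexample from the Hilbert space of density $\cont$ onto a $(1+\varepsilon)$-equivalent renorming of itself, for every $\varepsilon>0$.
The same holds in all larger densities, and there is also such a renorming that admits a uniform counterexample onto itself (Corollary \ref{c1}).
So no isomorphic property of these Hilbert spaces can replace separability, and the observation of Mazur and Sternbach on strict convexity does not survive arbitrarily small changes of the Hilbert norm.
The theorem applies to every target of density $\cont$ that contains this Hilbert space, and for reflexive targets this condition is also necessary (Corollary \ref{c2}).
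Finally, Theorem \ref{vn} gives uniform counterexamples, with no renorming, between any two infinite-dimensional von Neumann algebras with separable preduals, and from $\ell_\infty$ onto itself.

The idea of inserting the missing points of the range one at a time by transfinite recursion is due to Ishiki \cite{I}. Here the spaces are given in advance, so we insert these points by modifying a bounded map on widely separated balls.
The main difficulty is to keep short distances exact while the target stays almost Hilbertian. This is the role of our first lemma, which uses Schoenberg's Gaussian kernels \cite{Sc}. Prescribing a norm by functionals that have slope one along geodesics is in the spirit of Burago and Ivanov \cite{BI}.

\begin{lemma}\label{l1}
Let $H$ be an infinite-dimensional Hilbert space and $\delta>0$.
There are $\eta\in(0,1/4]$, a Hilbert space $K$ of density at most that of $H$, and a $(1+\delta)$-Lipschitz injection $\Phi\colon H\to K$ with $|\Phi(x)|\leq 2$ for all $x$, having the following property.
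For every $x_0\in H$ and every unit vector $v\in H$ there is $\xi\in K$ with $|\xi|\leq 1+\delta$ such that $f:=\langle \xi,\Phi(\cdot)\rangle$ is continuously differentiable and
\begin{enumerate}[\rm (a)]
\item $f(x_0+tv)=t$ for $|t|\leq\eta$,
\item $|\nabla f(x)|\leq 1$ for every $x\in H$,
\item $|\nabla f(x)|\leq 49/50$ whenever $|x-x_0|\geq 1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first construct $f$ for $x_0=0$, and then represent it by a map $\Phi$ independent of $v$.
For $x\in H$ write $t:=\langle x,v\rangle$ and $q:=|x-tv|^2$, so that $|x|^2=t^2+q$.
The number $\eta\in(0,1/4]$ will be chosen small, and $C$ denotes constants independent of $\eta$, $v$, $x$ and of the index $n$ below.

We shall add a small correction to $f_0(x):=te^{-|x|^2/2}$.
Put $p(t):=t(1-e^{-t^2/2})$. Then $p'(t)=1-(1-t^2)e^{-t^2/2}\geq 0$, and $p'(t)\leq 3t^2/2$ for $|t|\leq 1$.
Fix a smooth, even, compactly supported function $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. Set $g(t):=\chi(t/\eta)p(t)$.
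Since $\chi'(t/\eta)p(t)\leq 0$, we have $g'\leq p'$.
As $p(t)/t^3$ is smooth, the functions $u\mapsto\eta^{-3}g(\eta u)$ have a common compact support, and each of their derivatives is bounded uniformly in $\eta$.
Hence the Fourier transform $\widehat g(\omega)=\int g(t)e^{-i\omega t}\,dt$ satisfies
\begin{equation}\label{e1}
|\widehat g(\omega)|\leq C\eta^4(1+\eta|\omega|)^{-10}.
\end{equation}
For $\Omega\geq 1$ and integers $n\geq 0$, put
\[
I_n:=\{\omega\in\R\mid n\Omega\leq\eta|\omega|<(n+1)\Omega\},\qquad s_n:=(n^2+\Omega^{-1})\eta^{-2}.
\]
Let $g_n$ be the real function whose Fourier transform is $\widehat g$ on $I_n$ and $0$ elsewhere.
Then $g=\sum_n g_n$, and \eqref{e1} gives
\[
\lVert g_n\rVert_\infty+\eta\lVert g_n'\rVert_\infty\leq C\eta^3(1+n\Omega)^{-8}
\]
with $C$ independent of $\Omega$.
It follows that $\sum_n s_n\lVert g_n'\rVert_\infty\leq C/\Omega$.
We now fix $\Omega$, independently of $\eta$, so that this sum is at most $1/8$. From here on $C$ may depend on $\Omega$. We also have
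\[
\sum_n\lVert g_n'\rVert_\infty\leq C\eta^2,\qquad
\sum_n \sqrt{s_n}\,\lVert g_n\rVert_\infty\leq C\eta^2,\qquad
\sum_n s_n\lVert g_n\rVert_\infty\leq C\eta.
\]
Define
\[
f_1(x):=\sum_{n\geq 0}g_n(t)e^{-s_nq},\qquad f:=f_0+f_1.
\]
For $|t|\leq\eta$ we get $f(tv)=te^{-t^2/2}+p(t)=t$, which is (a).

Let $\partial$ denote the derivative in the direction $v$, and $\nabla^\perp$ the component of the gradient orthogonal to $v$. We have
\[
\partial f_1=\sum_n g_n'(t)e^{-s_nq},\qquad \nabla^\perp f_1=-2(x-tv)\sum_n s_ng_n(t)e^{-s_nq}.
\]
Using $2\sqrt{sq}\,e^{-sq}\leq 1$ and $1-e^{-sq}\leq sq$, we see that both series converge uniformly and that
\begin{equation}\label{e2}
|\nabla f_1|\leq C\eta^2,\qquad |\nabla^\perp f_1|\leq C\eta\sqrt q,\qquad \partial f_1\leq g'(t)+\frac q8\leq p'(t)+\frac q8.
\end{equation}
On the other hand, $\nabla f_0=e^{-\rho/2}(v-tx)$ with $\rho:=|x|^2$, so that
\[
|\nabla f_0|^2=e^{-\rho}\bigl(1+t^2(\rho-2)\bigr).
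\]
This is at most $e^{-\rho}$ if $\rho\leq 2$, and at most $(\rho-1)^2e^{-\rho}\leq 4e^{-3}$ if $\rho\geq 2$.
Thus $|\nabla f_0|\leq e^{-1/32}<0.97$ for $|x|\geq 1/4$, and (c) follows from \eqref{e2} if $\eta$ is small.

Now let $|x|\leq 1/4$. Then $1-p'(t)\geq 29/32$ and $\partial f_0=(1-p'(t))e^{-q/2}>1/2$. For small $\eta$, \eqref{e2} yields
\[
0\leq\partial f\leq 1-(1-p'(t))(1-e^{-q/2})+\frac q8\leq 1-\frac q4
\]
and $|\nabla^\perp f|\leq(|t|+C\eta)\sqrt q\leq\sqrt q/2$.
Therefore $|\nabla f|^2\leq(1-q/4)^2+q/4\leq 1$. Together with (c), this proves (b).

It remains to construct $\Phi$. For $s>0$, define $G_s\colon H\to F:=\bigoplus_{k\geq 0}H^{\otimes k}$ by
\[
G_s(x):=e^{-s|x|^2}\bigoplus_{k\geq 0}\sqrt{(2s)^k/k!}\;x^{\otimes k}.
\]
Then $\langle G_s(x),G_s(x')\rangle=e^{-s|x-x'|^2}$. So $G_s$ is a $\sqrt{2s}$-Lipschitz injection into the unit sphere of $F$.
Regarding $v$ as an element of $H^{\otimes 1}\subset F$, we have $f_0(x)=\langle v,G_{1/2}(x)\rangle$.
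Let $\gamma_s(t):=e^{-st^2}$, so that $\widehat\gamma_s(\omega)=\sqrt{\pi/s}\,e^{-\omega^2/(4s)}$.
For real $a\in L_1(\R)\cap L_2(\R)$, the vector $A_sa:=\int a(\tau)G_s(\tau v)\,d\tau$ satisfies
\[
\langle A_sa,G_s(x)\rangle=(a*\gamma_s)(t)e^{-sq},\qquad |A_sa|^2=\frac1{2\pi}\int|\widehat a|^2\,\widehat\gamma_s.
\]
Hence $A_s$ extends continuously to $L_2(\R)$, and both formulas remain valid.
Put $\xi_n:=A_{s_n}a_n$, where $\widehat a_n=\widehat g_n/\widehat\gamma_{s_n}$. Then $\langle\xi_n,G_{s_n}(x)\rangle=g_n(t)e^{-s_nq}$.
Since $\omega^2/s_n\leq 4\Omega^3$ on $I_n$ and $s_n\leq(n+1)^2\eta^{-2}$, we obtain from \eqref{e1} that
\[
|\xi_n|^2=\frac1{2\pi}\int_{I_n}\frac{|\widehat g|^2}{\widehat\gamma_{s_n}}\leq C\sqrt{s_n}\int_{I_n}|\widehat g|^2\leq C\eta^6(n+1)^{-18}.
\]
With $c_n:=\eta^2(n+1)^{-2}$, set
\[
\Phi(x):=G_{1/2}(x)\oplus\bigoplus_{n\geq 0}c_nG_{s_n}(x),\qquad \xi:=v\oplus\bigoplus_{n\geq 0}c_n^{-1}\xi_n.
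\]
Then $f=\langle\xi,\Phi(\cdot)\rangle$ and $|\xi|^2\leq 1+C\eta^2$.
The map $\Phi$ is injective, is independent of $v$, and has values of norm at most $2$. The square of its Lipschitz constant is at most $1+\sum_n2s_nc_n^2\leq 1+C\eta^2$.
So the required bounds hold for small $\eta$.

Let $K$ be the closed linear span of $\Phi(H)$, and replace $\xi$ by its orthogonal projection onto $K$.
Since $\langle\Phi(x),\Phi(x')\rangle$ depends only on $x-x'$, for each $x_0$ there is an orthogonal operator $T$ on $K$ with $T\Phi(x)=\Phi(x+x_0)$ for all $x$.
The vector $T\xi$ has the desired properties at $x_0$.
\end{proof}

The next two lemmas will turn an injection into a bijection.

\begin{lemma}\label{l2}
Let $X$ be a Banach space of uncountable density $\kappa$, and let $R_\beta\geq 1$ for $\beta<\kappa$.
Then there are balls $B_\beta=B(x_\beta,R_\beta)$ in $X$ such that $\dist(B_\alpha,B_\beta)\geq\max\{R_\alpha,R_\beta\}$ for $\alpha\neq\beta$.
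\end{lemma}
\begin{proof}
By Riesz's lemma, we may recursively choose unit vectors $v_\beta$ at distance at least $1/2$ from the span of $\{v_\alpha\mid\alpha<\beta\}$. Put $x_\beta:=9R_\beta v_\beta$.
For $\alpha<\beta$ and $d:=\lVert x_\alpha-x_\beta\rVert$, we have $9R_\beta\leq 2d$ and $9R_\alpha\leq d+9R_\beta\leq 3d$.
Thus $d\geq 3\max\{R_\alpha,R_\beta\}$.
\end{proof}

Note that a line segment meets only finitely many of these balls.
Let $(\lambda_0,\lambda_1,\lambda_2)\colon[0,\infty)\to\R^3$ take the values $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(0,0,0)$ at $0$, $1/3$, $2/3$, $1$, respectively, be affine between consecutive ones of these points, and vanish on $[1,\infty)$.
On the open interval $(0,1)$, the map $(\lambda_1,\lambda_2)$ is injective and never equals $(0,0)$.

\begin{lemma}\label{l3}
Let $X$, $\kappa$ and $B_\beta$ be as in Lemma \ref{l2}, and let $Y=\{w_\beta\mid\beta<\kappa\}$ be a Banach space.
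Let $K\subset Y$ be a linear subspace, $E\subset Y$ a set of $\kappa$ unit vectors that are linearly independent modulo $K$, and $\Phi\colon X\to K$ an injection. Let $M_\beta>0$ for $\beta<\kappa$.
Suppose that for each $\beta<\kappa$, each $y\in Y$ with $\lVert y\rVert\leq\lVert w_\beta\rVert+1$, and each pair of distinct $e_1,e_2\in E$, we are given a map $V\colon B_\beta\to Y$ such that
\begin{enumerate}[\rm (i)]
\item $V(x_\beta)=y$, and $V=\Phi$ on the boundary of $B_\beta$,
\item $V$ is injective on every sphere with center $x_\beta$,
\item $V(x)\in K+\lambda_0(u)y+M_\beta(\lambda_1(u)e_1+\lambda_2(u)e_2)$, where $u=\lVert x-x_\beta\rVert/R_\beta$.
\end{enumerate}
Then one can select one of these maps for each $\beta$ so that the map $U\colon X\to Y$, equal to the selected map on each $B_\beta$ and to $\Phi$ elsewhere, is a bijection.
\end{lemma}
\begin{proof}
Let $O_\beta$ be the interior of $B_\beta$ and $D_\beta:=X\setminus\bigcup_{\alpha\geq\beta}O_\alpha$. On $D_0$ we set $U=\Phi$.
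Assume that the selections have been made for all $\alpha<\beta$, and that the resulting map $U$ on $D_\beta$ is injective.
Let $L$ be the algebraic span of $K$ and of the vectors $y,e_1,e_2$ selected so far. By (iii), we have $U(D_\beta)\subset L$.
Moreover $\dim L/K<\kappa$, so $E$ spans an infinite-dimensional space modulo $L$.

Take $y:=w_\beta$ if $w_\beta\notin U(D_\beta)$, and take any $y\in E\setminus L$ otherwise. In both cases $y\notin U(D_\beta)$.
Choose $e_1,e_2\in E$ linearly independent modulo $L+\R y$, and define $U$ on $O_\beta$ by the corresponding map $V$.
For $x\in O_\beta\setminus\{x_\beta\}$, condition (iii) shows that the class of $V(x)$ modulo $L+\R y$ is nonzero and determines $\lVert x-x_\beta\rVert$.
By (i) and (ii), it follows that $U$ is injective on $D_{\beta+1}=D_\beta\cup O_\beta$. Also, $w_\beta\in U(D_{\beta+1})$.
Injectivity passes to increasing unions, so the recursion yields a bijection.
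\end{proof}

We come to the main theorem. Its hypothesis on $\kappa$ is satisfied by $\kappa=\cont$, and one may take $Y=H$.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$, and let $H$ be a Hilbert space of density $\kappa$.
Let $Y$ be a Banach space of density $\kappa$ that contains a linearly isometric copy of $H$.
Then, for every $\varepsilon>0$, there are a $(1+\varepsilon)$-equivalent norm $\lVert\cdot\rVert'$ on $Y$ and a uniform counterexample from $H$ onto $(Y,\lVert\cdot\rVert')$.
\end{theorem}
\begin{proof}
Put $\delta:=\min\{\varepsilon/3,1/100\}$, and take $\eta$, $K$, $\Phi$ from Lemma \ref{l1}.
We may regard the copy of $H$ in $Y$ as an orthogonal sum $K\oplus K'$, where $K'$ has an orthonormal basis $E$ of cardinality $\kappa$.
Since $\kappa^{\aleph_0}=\kappa$, we can write $Y=\{w_\beta\mid\beta<\kappa\}$.
Set $M_\beta:=(\lVert w_\beta\rVert+3)/\delta$ and $R_\beta:=6M_\beta/\delta$, and take balls $B_\beta\subset H$ as in Lemma \ref{l2}.

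Given $\beta,y,e_1,e_2$ as in Lemma \ref{l3}, put $z:=y-\Phi(x_\beta)$, so that $\lVert z\rVert\leq\delta M_\beta$. Define
\[
V(x):=\Phi(x)+\lambda_0(u)z+M_\beta(\lambda_1(u)e_1+\lambda_2(u)e_2),\qquad u=|x-x_\beta|/R_\beta.
\]
Conditions (i)--(iii) are clear, so we obtain a bijection $U=\Phi+\Psi\colon H\to Y$.
The map $\Psi$ vanishes outside the interiors of the balls. On $B_\beta$ its Lipschitz constant is at most $6M_\beta/R_\beta=\delta$.
Hence $\Psi$ is $\delta$-Lipschitz on $H$, and $U$ is $(1+2\delta)$-Lipschitz.

Let $D$ be the set of all $\varphi\in Y^*$ such that $\lVert\varphi\rVert\leq 1+3\delta$ and $\varphi\circ U$ is $1$-Lipschitz. Define
\[
\lVert y\rVert':=\sup\{|\varphi(y)|\mid\varphi\in D\}.
\]
Since $D$ contains every functional of norm at most $(1+2\delta)^{-1}$, this is a norm that is $(1+\varepsilon)$-equivalent to the original one.
By definition, $U$ is $1$-Lipschitz for $\lVert\cdot\rVert'$.
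We claim that it preserves all distances not exceeding $\eta$.

Fix $x_0\in H$ and a unit vector $v\in H$, and take $\xi$ and $f$ from Lemma \ref{l1}. We first find $\varphi\in Y^*$ such that
\begin{equation}\label{e3}
\lVert\varphi\rVert\leq 1+3\delta,\qquad\varphi\circ\Phi=f,\qquad\varphi\circ\Psi\text{ is constant on }B(x_0,1/4).
\end{equation}
Let $\varphi_0\in Y^*$ be a norm-preserving extension of the functional $\langle\xi,\cdot\rangle$ on $K\oplus K'$. Then $\varphi_0\circ\Phi=f$, and $\varphi_0$ vanishes on $E$.
If $B(x_0,1/4)$ meets no $B_\beta$, we take $\varphi=\varphi_0$.
Otherwise it meets exactly one $B_\beta$. Let $z,e_1,e_2$ be the vectors selected for this $\beta$.
On $B(x_0,1/4)$ the quantity $u=|x-x_\beta|/R_\beta$ varies by less than $1/3$, so either $u\geq 1/3$ throughout or $u\leq 2/3$ throughout.
In the first case $\lambda_0(u)=0$, and we again take $\varphi=\varphi_0$.
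In the second case, let $\psi\in Y^*$ be a norm-preserving extension of the functional $\langle e_1+e_2,\cdot\rangle$ on $K\oplus K'$, and put
\[
\varphi:=\varphi_0+c\psi,\qquad c:=\frac{\varphi_0(z)}{M_\beta-\psi(z)}.
\]
Then $\varphi(z)=\varphi(M_\beta e_1)=\varphi(M_\beta e_2)=cM_\beta$. As $\lambda_0+\lambda_1+\lambda_2=1$ on $[0,2/3]$, the function $\varphi\circ\Psi$ is constant on $B(x_0,1/4)$.
Moreover, $\psi$ vanishes on $K$, and
\[
\lVert\varphi\rVert\leq 1+\delta+\frac{\sqrt2\,(1+\delta)\delta}{1-\sqrt2\,\delta}\leq 1+3\delta.
\]
Thus \eqref{e3} holds in every case.

By (b), the function $\varphi\circ U=f+\varphi\circ\Psi$ is $1$-Lipschitz on $B(x_0,1/4)$.
By (c), on each segment that avoids the interior of this ball it has Lipschitz constant at most $49/50+(1+3\delta)\delta\leq 1$.
Any segment splits into at most three pieces of these two kinds, so $\varphi\in D$.
Now (a) gives
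\[
\lVert U(x_0+tv)-U(x_0)\rVert'\geq\varphi(U(x_0+tv)-U(x_0))=t\qquad(0\leq t\leq\eta),
\]
which proves the claim.

Finally, $U=\Phi$ on the boundary of $B_\beta$. Two antipodal points of this boundary are at distance $2R_\beta$, while their images are at distance at most $4(1+3\delta)<2R_\beta$.
So $U$ is not an isometry, and $x\mapsto(2/\eta)U(\eta x/2)$ is a uniform counterexample.
\end{proof}

\begin{corollary}\label{c1}
Let $H$ be a Hilbert space of density at least $\cont$, and let $\varepsilon>0$.
Then $H$ has $(1+\varepsilon)$-equivalent renormings $Y$ and $Z$ such that there are uniform counterexamples $H\to Y$ and $Z\to Z$.
\end{corollary}
\begin{proof}
Theorem \ref{main} gives a uniform counterexample $U\colon H_0\to Y_0$, where $H_0$ is the Hilbert space of density $\cont$ and $Y_0$ is a $(1+\varepsilon)$-equivalent renorming of it.
For any Banach space $W$, the map $U\oplus\mathrm{id}\colon H_0\oplus_2W\to Y_0\oplus_2W$ is again a uniform counterexample.
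The choice $W=H$ gives the first assertion.
For the second, take $W=Z:=H\oplus_2\ell_2(Y_0)$. Both $H_0\oplus_2Z$ and $Y_0\oplus_2Z$ are linearly isometric to $Z$, and $Z$ is isometric to a $(1+\varepsilon)$-equivalent renorming of $H$.
\end{proof}

Theorem \ref{main} also shows that locally isometric bijections do not preserve reflexivity: take $Y=H\oplus_2c_0$.
Among reflexive spaces, it determines the possible images of $H$ up to isomorphism.
For the converse direction we use norming functionals in the manner of Figiel \cite{F}, and the averaging argument of Lindenstrauss \cite{L}.

\begin{corollary}\label{c2}
Let $H$ be as in Theorem \ref{main}. For a reflexive space $Y$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item There is a uniform counterexample from $H$ onto some equivalent renorming of $Y$.
\item There is a locally isometric surjection from $H$ onto some equivalent renorming of $Y$.
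\item $Y$ has the same density as $H$ and contains an isomorphic copy of $H$.
\end{enumerate}
\end{corollary}
\begin{proof}
An equivalent norm on a closed subspace extends to an equivalent norm on the whole space. So (3) implies (1) by Theorem \ref{main}, and (1) trivially implies (2).

Let $U\colon H\to Y$ be a locally isometric surjection. Since $U$ is continuous, the density of $Y$ is at most that of $H$, and it suffices to embed $H$ linearly in $Y$.
After translating and rescaling, we may assume that $U(0)=0$ and that $U$ is isometric on $B(0,1)$.
For a unit vector $v$, choose $\varphi_v\in Y^*$ of norm one with $\varphi_v(U(v)-U(-v))=2$. Then $\varphi_v(U(\pm v))=\pm1$, and for $|x|\leq 1$ we get
\[
\langle x,v\rangle-|x|^2/2\leq 1-|x-v|\leq\varphi_v(U(x))\leq|x+v|-1\leq\langle x,v\rangle+|x|^2/2.
\]
Let $W(x)$ be the weak limit of $nU(x/n)$ along a fixed free ultrafilter on $\mathbb N$. Then $W\colon H\to Y$ is $1$-Lipschitz and $\varphi_v(W(x))=\langle x,v\rangle$.
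Let $Tx\in Y^{**}=Y$ be the weak average of the bounded function $a\mapsto W(a+x)-W(a)$ with respect to an invariant mean on the abelian group $H$.
Then $T$ is additive, $\lVert Tx\rVert\leq|x|$, and $\varphi_v(Tx)=\langle x,v\rangle$ for all unit vectors $v$.
Hence $T$ is a linear isometric embedding.
\end{proof}

We now turn to classical spaces with their usual norms.
An infinite-dimensional von Neumann algebra with separable predual has density and cardinality $\cont$. Being the dual of a separable space, it embeds linearly and isometrically in $\ell_\infty$.
Thus $X$ in the next theorem may be $Y$ itself, or any other space of the same kind. The real spaces $\ell_\infty$ and $L_\infty[0,1]$ are included as self-adjoint parts.

\begin{theorem}\label{vn}
Let $Y$ be an infinite-dimensional von Neumann algebra with separable predual, or the self-adjoint part of one.
Let $X$ be a closed subspace of $\ell_\infty$ of density $\cont$.
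Then there is a uniform counterexample from $X$ onto $Y$.
\end{theorem}
\begin{proof}
For $0\leq m\leq 2$, let $\tau_m(t):=\max\{-m,\min\{t,m\}\}$. For $x=(x(k))_k\in X$, define
\[
J_m(x):=\bigl(\tau_m(x(k)-j)\bigr)_{(k,j)}\in\ell_\infty(\mathbb N\times\mathbb Z)\cong\ell_\infty.
\]
Then $J_0=0$ and $\lVert J_m(x)-J_{m'}(x')\rVert\leq\max\{|m-m'|,\lVert x-x'\rVert\}$.
The map $J_2$ is injective. It preserves distances not exceeding $2$, because two real numbers at distance at most $2$ lie within $3/2$ of a common integer.

The algebra contains an infinite sequence of mutually orthogonal nonzero projections with sum $1$.
Splitting it into four infinite subsequences, we obtain projections $p_1,\dots,p_4$ with sum $1$ and linear isometries $\iota_i\colon\ell_\infty\to p_iYp_i$. Put
\[
\Phi:=\sum_{i=1}^3\iota_iJ_2,\quad K:=\{a\in Y\mid p_4ap_4=0\},\quad E:=\{\iota_4(1,s,s^2,\dots)\mid 0<s<1\}.
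\]
Write $Y=\{w_\beta\mid\beta<\cont\}$. Set $M_\beta:=1$ and $R_\beta:=1000(\lVert w_\beta\rVert+3)$, and take balls $B_\beta\subset X$ as in Lemma \ref{l2}.

Let $\beta,y,e_1,e_2$ be as in Lemma \ref{l3}. Write $R:=R_\beta$ and $z:=y-\Phi(x_\beta)$, so that $\lVert z\rVert\leq R/1000$.
Put $z_4:=p_4zp_4$. For $i=1,2,3$, let $z_i$ be the sum of those $p_jzp_k$ with $(j,k)\neq(4,4)$ for which $i$ is the least element of $\{1,2,3\}\setminus\{j,k\}$.
Then $z=z_1+z_2+z_3+z_4$, and for $i\leq 3$ we have
\[
z_i\in K,\qquad p_iz_i=z_ip_i=0,\qquad\lVert z_i\rVert\leq 8\lVert z\rVert.
\]
For $i=1,2,3$, let $I_i:=[(2i-1)R/7,\,2iR/7]$. Let $\theta_i$ be the continuous function that is $1$ to the left of $I_i$, is $0$ to the right of $I_i$, and is affine on $I_i$.
Put $m_i(r):=\min\{2,\dist(r,\bigcup_{j\neq i}I_j)\}$.
With $r=\lVert x-x_\beta\rVert$ and $u=r/R$, define
\[
V(x):=\sum_{i=1}^3\bigl(\iota_iJ_{m_i(r)}(x)+\theta_i(r)z_i\bigr)+\lambda_0(u)z_4+\lambda_1(u)e_1+\lambda_2(u)e_2.
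\]
This formula gives $\Phi(x)$ whenever $r\geq R$. Conditions (i) and (iii) of Lemma \ref{l3} hold.

Let $x,x'$ be points whose distances $r,r'$ from $x_\beta$ differ by at most $2$.
Since the intervals $I_j$ are more than $6$ apart, there is an $i$ such that the interval between $r$ and $r'$ is at distance at least $2$ from $\bigcup_{j\neq i}I_j$.
Then $m_i(r)=m_i(r')=2$, and $\theta_j(r)=\theta_j(r')$ for $j\neq i$. Hence
\begin{equation}\label{e4}
p_i(V(x)-V(x'))p_i=\iota_i(J_2(x)-J_2(x')).
\end{equation}
In particular (ii) holds, and Lemma \ref{l3} yields a bijection $U\colon X\to Y$.
If $\lVert x-x'\rVert\leq 2$, then at most one $B_\beta$ contains $x$ or $x'$. By \eqref{e4}, or by the definition of $\Phi$ if there is no such ball, we have $\lVert U(x)-U(x')\rVert\geq\lVert x-x'\rVert$.

We check that $U$ is $1$-Lipschitz. The function $\theta_i(r)z_i$ and the sum of the last three terms of $V$ each have Lipschitz constant at most $1/2$.
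Suppose that $r,r'\in I_i$. Then $m_j(r)=m_j(r')=0$ for $j\neq i$. So $V(x)-V(x')$ is the sum of $\iota_i(J_2(x)-J_2(x'))$ and an element of $(1-p_i)Y(1-p_i)$ of norm at most $\lVert x-x'\rVert$.
Suppose instead that $r,r'$ lie in the closure of the same component of $\R\setminus(I_1\cup I_2\cup I_3)$. Then $V(x)-V(x')$ is block diagonal with respect to $p_1,\dots,p_4$, and each block has norm at most $\lVert x-x'\rVert$.
In both cases $\lVert V(x)-V(x')\rVert\leq\lVert x-x'\rVert$.
Since $r$ is a convex function of $x$, every segment splits into finitely many pieces, each of which is of one of these two kinds or avoids the interiors of all the balls. Thus $U$ is $1$-Lipschitz.

It follows that $U$ preserves all distances not exceeding $2$. It is not an isometry, because it maps the boundary of $B_\beta$ into $B(0,2)$.
\end{proof}

\begin{remark}
The renorming in Theorem \ref{main} cannot be avoided, and the new norm can be neither strictly convex nor smooth.
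In fact, every locally isometric map $U$ from a Banach space into a strictly convex or smooth space is an isometry.
To see this, divide a segment into equal steps, so short that any two consecutive steps lie in a ball on which $U$ is isometric.
The corresponding increments $d_1,\dots,d_n$ of $U$ satisfy $\lVert d_i+d_{i+1}\rVert=\lVert d_i\rVert+\lVert d_{i+1}\rVert$.
In a strictly convex space they are therefore all equal. In a smooth space, the norming functional of $d_i+d_{i+1}$ is the unique norming functional of both summands, so one functional norms every $d_i$.
In either case $\lVert\sum_id_i\rVert=\sum_i\lVert d_i\rVert$.

By Mori's theorem \cite{M}, the space $H$ in Corollary \ref{c1} cannot be separable. Under the continuum hypothesis, that corollary therefore covers exactly the Hilbert spaces for which a counterexample is possible.
We have not treated Hilbert spaces of uncountable density less than $\cont$.
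\end{remark}

\begin{thebibliography}{MU}

\bibitem[B]{B} G. Basso, \emph{On a problem of Mazur and Sternbach}, arXiv:2308.08400.

\bibitem[BI]{BI} D. Burago and S. Ivanov, \emph{Isometric embeddings of Finsler manifolds}, St. Petersburg Math. J. \textbf{5} (1994), 159--169.

\bibitem[F]{F} T. Figiel, \emph{On nonlinear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 185--188.

\bibitem[I]{I} Y. Ishiki, \emph{A counterexample to Scottish Book Problem 155}, arXiv:2609.29665.

\bibitem[L]{L} J. Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. \textbf{11} (1964), 263--287.

\bibitem[M]{M} M. Mori, \emph{On the Scottish Book Problem 155 by Mazur and Sternbach}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 813--816.

\bibitem[MU]{MU} S. Mazur and S. Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

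\bibitem[S]{S} R. D. Mauldin (ed.), \emph{The Scottish Book}, second edition, Birkh\"auser/Springer, Cham, 2015.

\bibitem[Sc]{Sc} I. J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\end{thebibliography}

\end{document}
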